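\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Maximal Bell violations for Gaussian states with homodyne detection
and weak Kerr interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one Kerr gate of arbitrarily small angle, used by one party in
one of three settings, allows a Gaussian state and homodyne detectors to
approach the algebraic limit of a Bell inequality. The source emits two pairs
of squeezed beams, pure or mixed, and a violation is guaranteed beyond
$13.9$~dB of two-mode squeezing. For a single two-mode squeezed vacuum, one
weak Kerr gate per party violates the Clauser-Horne-Shimony-Holt inequality at
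every nonzero squeezing, with a value that tends to $8/\pi$. A third gate,
assisted by feedforward, raises this limit to Tsirelson's bound $2\sqrt2$. The
earlier scheme of this kind used four gates of angle $\pi/2$ and reached
$2.23$. Our results hold at any nonzero detection efficiency and involve no
postselection. The gates are assumed to be lossless.
\end{abstract}


\maketitle

Gaussian states and homodyne detectors are the most accessible tools of
continuous-variable optics, but together they cannot violate a Bell
inequality: the Wigner function of the state is itself a local hidden-variable
model~\cite{bell}. Some non-Gaussian element is required. It is natural to ask
how little of it will do, and how large a violation it can produce.

The non-Gaussian element can be placed in the source, as in homodyne tests
with photon-subtracted or specially designed
states~\cite{homodyne} and in recent proposals based on grid
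states~\cite{yang,erkilic}. It can also be placed in the detectors. Displaced
parity measurements on a two-mode squeezed vacuum violate the
Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{chsh,BW}, with values up to
$2.32$~\cite{jeong}, and pseudospin observables~\cite{chen,gour} approach
Tsirelson's bound $2\sqrt2$~\cite{cirelson}. Such observables can in principle
be built from Gaussian and Kerr gates, which are universal~\cite{LB}, but that
argument gives no fixed bound on the number of gates.

Paternostro, Jeong and Ralph~\cite{PJR}, building on Ref.~\cite{stobinska},
kept both the source and the detectors Gaussian and gave an explicit circuit.
Each party applies two Kerr gates of angle $\pi/2$, separated by a
displacement. The CHSH value exceeds $2$ for two-mode squeezing $r\gtrsim1$ and
saturates near $2.23$. To our knowledge this is still the benchmark for explicit
schemes with a Gaussian state, Kerr gates and homodyne detection. Its authors
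identified the strength of the nonlinearity as the main difficulty and asked
for more efficient local operations.

In this paper we lower the number and the angle of the Kerr gates and raise the
violation to its maximum. Our first test contains a single Kerr gate, the
smallest possible number, and its nonlocal content~\cite{EPR2} tends to one.
For comparison, a CHSH value of $2.23$ certifies a nonlocal content of about
$0.12$, and Tsirelson's bound certifies $0.41$. We then return to the state and
the inequality of Ref.~\cite{PJR}. Two gates in total give a violation for
every $r>0$ and a limiting value $8/\pi\simeq2.55$, while three give $2\sqrt2$.
In each case the Kerr angle can be as small as desired. In exchange, we use
in-line squeezers and record both quadratures after the gate.

The first test adapts the Peres-Mermin square~\cite{PM} and its two-party
version~\cite{cabello}. Squares of displacement operators are known from
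contextuality tests~\cite{plastino,asadian}, and modular variables appear in
the multipartite paradox of Ref.~\cite{massar}. We borrow the $120^\circ$
geometry of Asadian {\it et al.}~\cite{asadian}, who suggested extending their
approach to Bell tests. Earlier oscillator schemes obtain one modular
quadrature from a nonlinear coupling to a second mode~\cite{modular}. Here one
self-Kerr gate delivers both at once.

Section~\ref{test} presents the single-gate test, first with ideal observables
and then with the physical circuit. Section~\ref{robustness} treats
inefficient detectors, noisy sources and finite resources.
Section~\ref{chsh} contains the two CHSH tests, and
Section~\ref{conclusions} discusses what remains open.

\section{Bell test with a single Kerr gate}
\label{test}

We set $[\hat x,\hat p]=i$, $\hat a=(\hat x+i\hat p)/\sqrt2$ and
$\hat n=\hat a^\dag\hat a$. The Kerr gate of angle $\chi$ is
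$\hat K(\chi)=e^{-i\chi\hat n^2}$, and $\hat D(\alpha)$ is the displacement
operator. Alice and Bob share two copies of a zero-mean two-mode Gaussian
state in which $\hat x_A-\hat x_B$ and $\hat p_A+\hat p_B$ are uncorrelated and
have variance $\Delta$. The two-mode squeezed vacuum has $\Delta=e^{-2r}$.

Each party chooses one of three settings. For setting $j$, Alice announces
three angles $a_{1j},a_{2j},a_{3j}$. For setting $i$, Bob announces
$b_{i1},b_{i2},b_{i3}$. In both cases the third angle is fixed by the first two
through the rules
\begin{equation}
\label{rules}
\sum_i a_{ij}=0,\qquad \sum_j b_{ij}=\pi\delta_{i3}\pmod{2\pi}.
\end{equation}
Let $d(a,b)\in[0,\pi]$ be the distance on the circle, and let $\E$ denote an
average over outcomes. The Bell function is
\begin{equation}
{\cal I}=\sum_{i,j=1}^3\E\,d(a_{ij},b_{ij}),
\end{equation}
where the term $(i,j)$ is measured with settings $j$ and $i$. A deterministic
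local model fixes all eighteen angles. By Eq.~(\ref{rules}) the nine
differences $b_{ij}-a_{ij}$ add up to $\pi$ modulo $2\pi$, so the triangle
inequality gives $\sum_{ij}d(a_{ij},b_{ij})\ge\pi$. Averaging, every local
model obeys
\begin{equation}
\label{bell}
{\cal I}\ge\pi .
\end{equation}
The algebraic limit is ${\cal I}=0$. If the observed correlations are a mixture
containing a local part of weight $p_L$, then ${\cal I}\ge\pi p_L$. Their
nonlocal content is therefore at least $1-{\cal I}/\pi$.

We first choose ideal observables. On Bob's modes $1$ and $2$ define, with
$\vartheta_j=2\pi j/3$,
\begin{equation}
\begin{split}
\hat Q_j&=\hat x_1\cos\vartheta_j+\hat p_1\sin\vartheta_j,\\
\hat Q'_j&=\hat x_2\cos\vartheta_j-\hat p_2\sin\vartheta_j,
\end{split}
\end{equation}
and, with $\ell^2=\pi/\sqrt3$,
\begin{equation}
\label{square}
\begin{gathered}
\hat L_{1j}=\ell(\hat Q_j+\hat Q'_j),\qquad
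\hat L_{2j}=\ell(\hat Q_j-\hat Q'_j),\\
\hat L_{3j}=-2\ell\hat Q_j .
\end{gathered}
\end{equation}
Every row and every column of this array sums to zero. Let $\tilde L_{ij}$ be
the same expressions on Alice's modes, with the sign of each momentum reversed.
Then $\hat L_{ij}-\tilde L_{ij}$ is a centered Gaussian variable of variance
$\Delta|L_{ij}|^2$. Here $|L_{ij}|$ is the Euclidean length of the coefficient
vector, equal to $\sqrt2\ell$ in the first two rows and to $2\ell$ in the third.

Alice obtains column $j$ by homodyning each of her modes, and announces
$a_{ij}=\tilde L_{ij}$ modulo $2\pi$. Bob obtains row $1$ by measuring
$\hat x_1+\hat x_2$ and $\hat p_1-\hat p_2$ behind a balanced beam splitter. He
obtains row $2$ from $\hat x_1-\hat x_2$ and $\hat p_1+\hat p_2$. Five of the six
settings are thus Gaussian. In the third row, however,
\begin{equation}
\label{comm}
[\hat L_{31},\hat L_{32}]=2\pi i .
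\end{equation}
The unitaries $e^{i\hat L_{3j}}$ therefore commute, and their product is $-1$, as
Eq.~(\ref{rules}) requires. Measuring them jointly amounts to measuring mode
$1$ in a Zak basis~\cite{zak}. If Bob could do so, all nine differences would
vanish as $\Delta\to0$.

We now show that one Kerr gate performs this measurement. The gate is followed
by an eight-port homodyne detector, {\it i.e.} a balanced beam splitter with a
vacuum input and two homodyne detectors of efficiency $\eta>0$. The rescaled
complex outcome $z$ satisfies
\begin{equation}
\label{detector}
\E\,e^{i\sqrt2(k_1{\rm Re}\,z+k_2{\rm Im}\,z)}
=e^{-\nu(k_1^2+k_2^2)/2}\langle e^{i(k_1\hat x+k_2\hat p)}\rangle ,
\end{equation}
with $\nu=(2-\eta)/2\eta$. For a bounded function $f$, let $\hat T[f]$ be the
operator whose expectation value is $\E f(z)$. As for any generalized
measurement, $\|\hat T[f]\psi\|^2\le\bra\psi\hat T[|f|^2]\ket\psi$.

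Write $u=z/|z|$. Because the detector is covariant under phase rotations, the
operator $\hat T[f]$ with $f=h(|z|)u^k$ lowers the photon number by exactly $k$.
Hence $\hat T[f]\hat n=(\hat n+k)\hat T[f]$, and
\begin{equation}
\label{key}
\hat K^\dag(\chi)\,\hat T[f]\,\hat K(\chi)
=e^{-i\chi k(2\hat n+k)}\,\hat T[f].
\end{equation}
This identity is exact for every $\chi$, $\eta$ and integer $k$. It says that
the Kerr gate multiplies each harmonic of the measured phase by a phase-space
rotation. All of our results rest on it.

Take $\chi=\pi/N$ with $N$ even, and precede the gate by a displacement of
amplitude $\alpha=\lambda N$, where $\lambda$ is a positive integer. The harmonic
$k=mN+l$ is then described by
$\hat B_{ml}=\hat D^\dag\hat K^\dag\hat T[u^{mN+l}]\hat K\hat D$. We claim that
\begin{equation}
\label{limit}
\|(\hat B_{ml}-\hat B^\infty_{ml})\psi\|
\le\frac{C}{N}\left(\|\hat n\psi\|+\lambda^2+\nu\right),
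\end{equation}
where
\begin{equation}
\label{Binf}
\hat B^\infty_{ml}=e^{-m^2\nu/4\lambda^2}\,
e^{-2\sqrt2\pi i\lambda l\hat x}\,e^{im\hat p/(\sqrt2\lambda)} .
\end{equation}
The unit vector $\psi$ may be entangled with other modes, and $C$ denotes
constants that depend only on $m$ and $l$.

To prove the claim, use Eq.~(\ref{key}) and
$\hat D^\dag\hat n\hat D=\hat n+\sqrt2\alpha\hat x+\alpha^2$. Since $N$ is even and
$\alpha^2/N$ is an integer,
\begin{equation}
\hat B_{ml}=e^{-i\pi l^2/N}\,\hat U_N\,\hat T[f_N],
\end{equation}
where
\begin{equation}
\begin{split}
\hat U_N&=\exp[-2\pi il(\hat n/N+\sqrt2\lambda\hat x)],\\
f_N(z)&=\exp[i(mN+l)\arg(1+z/\alpha)] .
\end{split}
\end{equation}
By Eq.~(\ref{detector}), $\hat B^\infty_{ml}=\hat U\hat T[f]$ with
$\hat U=e^{-2\sqrt2\pi i\lambda l\hat x}$ and
$f(z)=e^{im\,{\rm Im}\,z/\lambda}$. There are three errors to bound.

First, the prefactor differs from $1$ by at most $\pi l^2/N$.

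Second, for $|z|\le\alpha/2$ the inequality
$|\log(1+z/\alpha)-z/\alpha|\le|z|^2/\alpha^2$ gives
$|f_N-f|\le(|m||z|^2+2|l||z|)/N$. For $|z|>\alpha/2$ we have
$|f_N-f|\le2\le8|z|^2/N$. Thus $|f_N-f|\le C(1+|z|^2)/N$ everywhere. The outcome
$z$ is that of an ideal detector, whose fourth moment is
$\langle(\hat n+1)(\hat n+2)\rangle$, plus independent Gaussian noise of variance
at most $\nu$. It follows that
\begin{equation}
\|\hat T[f_N-f]\psi\|\le C(\|\hat n\psi\|+1+\nu)/N .
\end{equation}

Third, Duhamel's formula gives
\begin{equation}
\|(\hat U_N-\hat U)\hat T[f]\psi\|\le\frac{2\pi|l|}{N}
\sup_{0\le t\le1}\|\hat n\,\hat U^t\,\hat T[f]\psi\| ,
\end{equation}
where $\hat U^t=e^{-2\sqrt2\pi i\lambda lt\hat x}$. The operator
$\hat U^t\hat T[f]$ is a displacement of amplitude at most $C\lambda$, multiplied
by a number of modulus at most $1$. The supremum is therefore at most
$C(\|\hat n\psi\|+\lambda^2)$. Adding the three bounds proves
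Eq.~(\ref{limit}).

The two linear forms in Eq.~(\ref{Binf}) obey
$[\hat p/(\sqrt2\lambda),-2\sqrt2\pi\lambda\hat x]=2\pi i$, which is the
commutator in Eq.~(\ref{comm}). Hence there is a Gaussian unitary $\hat G$ on
mode $1$, made of a squeezer and phase shifters, such that
\begin{equation}
\label{G}
\hat G^\dag\hat p\,\hat G=\sqrt2\lambda\hat L_{31},\qquad
\hat G^\dag\hat x\,\hat G=-\frac{\hat L_{32}}{2\sqrt2\pi\lambda}.
\end{equation}
In his third setting Bob discards mode $2$. He applies $\hat G$,
$\hat D(\lambda N)$ and $\hat K(\pi/N)$ to mode $1$, in this order, records $z$,
and announces
\begin{equation}
\label{outputs}
\begin{gathered}
b_{31}=N\arg z,\qquad b_{32}=\arg z,\\
b_{33}=\pi-(N+1)\arg z .
\end{gathered}
\end{equation}
These angles obey Eq.~(\ref{rules}) in every run. For an integer $q$, the
operators describing $e^{iqb_{3j}}$ are given by Eq.~(\ref{limit}) with
$(m,l)=(q,0)$, $(0,q)$ and $(-q,-q)$. In the last case Eq.~(\ref{comm}) gives
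\begin{equation}
(-1)^qe^{-iq\hat L_{32}}e^{-iq\hat L_{31}}=e^{iq\hat L_{33}} .
\end{equation}
As $N\to\infty$ the three operators therefore converge to $e^{iq\hat L_{3j}}$,
with an extra factor $e^{-q^2\nu/4\lambda^2}$ for $j=1,3$.

Every Fourier coefficient of the distribution of $b_{ij}-a_{ij}$ thus converges
to that of a centered Gaussian variable reduced modulo $2\pi$. Its variance is
\begin{equation}
\label{variances}
V_{ij}=\Delta|L_{ij}|^2+\frac{\nu}{2\lambda^2}\,
\delta_{i3}(\delta_{j1}+\delta_{j3}).
\end{equation}
Since $d$ is continuous, $\E\,d(a_{ij},b_{ij})$ converges as well, and its limit
is at most $\sqrt{2V_{ij}/\pi}$. Using
$\sum_{ij}|L_{ij}|=6(1+\sqrt2)\ell$, we arrive at our main result,
\begin{equation}
\label{main}
\lim_{N\to\infty}{\cal I}\le C_0\sqrt\Delta+\frac2\lambda\sqrt{\frac\nu\pi},
\end{equation}
with $C_0=6(1+\sqrt2)(4/3)^{1/4}\simeq15.57$.

{\it For $\Delta<(\pi/C_0)^2\simeq0.0407$, a single Kerr gate of angle $\pi/N$
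violates Eq.~(\ref{bell}), provided that $\lambda$ and then $N$ are taken large
enough. As $\Delta\to0$, the Bell function can be brought arbitrarily close to
its algebraic limit and the nonlocal content arbitrarily close to one.}

Neither the number of gates nor the limiting violation can be improved. With no
Kerr gate the experiment has a local model, and ${\cal I}$ cannot be negative.

\section{Robustness to noise and inefficiency}
\label{robustness}

The efficiency of the eight-port detector enters Eq.~(\ref{main}) only through
$\nu$, so any $\eta>0$ is compensated by increasing $\lambda$. In the five
Gaussian settings we have so far assumed perfect detectors. Suppose that they
too have efficiency $\eta$, and that the measured quadrature is amplified by a
factor $g$ before detection~\cite{LP}. Each rescaled reading then carries
independent Gaussian noise of variance $(1-\eta)/(2\eta g^2)$. Counting this
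noise on both sides, Eq.~(\ref{main}) remains valid with
\begin{equation}
\Delta\to\Delta+\frac{1-\eta}{\eta g^2}.
\end{equation}
The conclusions of Sec.~\ref{test} therefore hold for every $\eta>0$. No run is
discarded, because the detectors always return a value.

We have not assumed a pure source. Only $\Delta$ appears in Eq.~(\ref{main}), so
excess noise in the antisqueezed quadratures affects only how large $N$ must
be. For a squeezed vacuum the sufficient condition reads $r>1.61$, or slightly
more than $13.9$~dB. For reference, single-mode squeezing of $15$~dB has been
observed~\cite{vahlbruch}. If the source is a two-mode squeezed thermal state
with input variance $V$ times that of the vacuum, and each beam crosses a
channel of transmissivity $\tau$, then
\begin{equation}
\Delta=\tau Ve^{-2r}+1-\tau .
\end{equation}
Any thermal noise at the source, and losses of up to $4\%$ per beam, can thus be
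offset by squeezing.

Equation~(\ref{limit}) also controls finite $N$. Take the pure source and fix
$\eta$. By Eq.~(\ref{G}), the state that enters the displacement is a zero-mean
Gaussian state with $\|\hat n\psi\|=O(\lambda^2e^{2r})$. For any two random
angles,
\begin{equation}
\E\,d(a,b)\le\frac\pi2\sqrt{2-2\,{\rm Re}\,\E\,e^{i(b-a)}} .
\end{equation}
Combining this with Eqs.~(\ref{limit}) and~(\ref{variances}) gives
\begin{equation}
{\cal I}=O\!\left(e^{-r}+\frac1g+\frac1\lambda
+\frac{\lambda e^r}{\sqrt N}\right).
\end{equation}
The choice $g\sim\lambda\sim e^r$ and $N\sim e^{6r}$ yields
${\cal I}=O(\chi^{1/6})$. All amplitudes and gains are then polynomial in the
inverse distance from the algebraic limit.

Finally, continuous outcomes are not essential. Each party may round its two
free angles to multiples of $2\pi/J$ and fix the third by Eq.~(\ref{rules}).
This preserves Eq.~(\ref{bell}) and changes ${\cal I}$ by at most $24\pi/J$.

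\section{Reaching Tsirelson's bound with a two-mode squeezed state}
\label{chsh}

We now turn to the CHSH inequality and to a single two-mode squeezed vacuum.
With $x$ and $y$ the position quadratures of Alice and Bob, its wave function
is
\begin{equation}
\label{tmsv}
\Psi(x,y)=\pi^{-1/2}e^{-c(x^2+y^2)/2+sxy},
\end{equation}
where $c=\cosh2r$ and $s=\sinh2r$. The other state studied in Ref.~\cite{PJR}, a
squeezed vacuum divided at a balanced beam splitter, is covered by replacing $r$
with $r/2$, since the two then differ by local squeezers. The Bell function is
\begin{equation}
{\cal B}=\langle\hat A_0(\hat B_++\hat B_-)\rangle
+\langle\hat A_1(\hat B_+-\hat B_-)\rangle ,
\end{equation}
and local models obey $|{\cal B}|\le2$.

We use the pseudospin of Gour {\it et al.}~\cite{gour},
\begin{equation}
\hat Z=(-1)^{\hat n},\qquad\hat X=\sgn\hat x,\qquad\hat Y=i\hat X\hat Z .
\end{equation}
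These operators obey the Pauli algebra and commute with $|\hat x|$. Our first
step is to measure $\hat Z$ or $\hat Y$, jointly with $|\hat x|$, using one weak
Kerr gate.

Apply a squeezer $\hat S_g$ that maps $\hat x\to g\hat x$ and
$\hat p\to\hat p/g$. Follow it with $\hat K(\pi/2M)$, where $M$ is a positive
integer, and with the eight-port detector. From the outcome $z$ compute
\begin{equation}
t=\sqrt2|z|/g,\qquad\sigma=\sgn{\rm Re}\,u^M .
\end{equation}
{\it As $g\to\infty$, for any $\eta>0$, the pair $(t,\sigma)$ becomes a sharp
measurement of $(|\hat x|,\hat Z)$ if $M\equiv0$ (mod $4$), and of
$(|\hat x|,\hat Y)$ if $M\equiv1$ (mod $4$).} We call these devices the $Z$ meter
and the $Y$ meter. Since $M$ can be as large as we please, the Kerr angle is
arbitrarily small.

To prove this, omit the Kerr gate for a moment. By Eq.~(\ref{detector}), the
characteristic function of $\sqrt2z/g$ is
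\begin{equation}
e^{-\nu(k_1^2+k_2^2)/2g^2}\langle e^{i(k_1\hat x+k_2\hat p/g^2)}\rangle
\to\langle e^{ik_1\hat x}\rangle .
\end{equation}
So $\sqrt2z/g$ converges in distribution to the real variable $x$, which has a
probability density. For bounded and almost everywhere continuous $h$ it
follows that
\begin{equation}
\hat S_g^\dag\,\hat T[h(t)u^k]\,\hat S_g\to h(|\hat x|)\hat X^k
\end{equation}
weakly, {\it i.e.} in every matrix element. Now restore the gate. For $k=0$ and
$k=2M$ the rotation factor in Eq.~(\ref{key}) equals $1$. The first case shows
that $t$ measures $|\hat x|$. The second gives $\E\,u^{2M}\to1$. As
$|u^M-\sigma|\le|u^{2M}-1|$, we may replace $\sigma$ by $u^M$ in the limit. For
$k=M$ the factor is $(-i)^M\hat Z$, which commutes with $\hat S_g$. The operator
describing $h(t)\sigma$ therefore tends to
\begin{equation}
(-i)^Mh(|\hat x|)\hat Z\hat X^M ,
\end{equation}
which is $h(|\hat x|)\hat Z$ or $h(|\hat x|)\hat Y$ in the two cases stated.
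Tensor products of weakly convergent contractions converge weakly, so all
correlation functions converge too.

Every observable used below is a function of position times the parity. As
$\Psi(-x,-y)=\Psi(x,y)$, the correlations reduce to classical averages,
\begin{equation}
\label{classical}
\langle f(\hat x)\hat Z\otimes f'(\hat y)\hat Z\rangle
=\int dx\,dy\,\Psi^2(x,y)f(x)f'(y).
\end{equation}
We denote an average with weight $\Psi^2$ by an overbar. With this weight $x$ has
variance $c/2$. Given $x$, the variable $y$ is Gaussian with mean $sx/c$ and
variance $1/2c$.

Consider first one gate per party. Bob applies the displacement
$e^{\pm i\theta\hat y/2}$ and a $Z$ meter, so that
$\hat B_\pm=e^{\mp i\theta\hat y}\hat Z$. Alice uses a $Z$ meter or a $Y$ meter,
and multiplies $\sigma$ by a sign $F_0(t)$ or $F_1(t)$. Her observables are
$\hat A_0=F_0(|\hat x|)\hat Z$ and $\hat A_1=F_1(|\hat x|)\hat Y$.
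Equation~(\ref{classical}) gives
\begin{equation}
\begin{split}
{\cal B}&=2\,\overline{F_0\cos\theta y}
+2\,\overline{F_1\sgn(x)\sin\theta y}\\
&=2e^{-\theta^2/4c}\left(\overline{F_0\cos\gamma}
+\overline{F_1\sgn(x)\sin\gamma}\right),
\end{split}
\end{equation}
where $\gamma=\theta sx/c$ has variance $v=\theta^2s^2/2c$. Alice chooses
$F_0(t)=\sgn\cos(\theta st/c)$ and $F_1(t)=\sgn\sin(\theta st/c)$, which turns the
bracket into the average of
\begin{equation}
|\cos\gamma|+|\sin\gamma|=\frac4\pi
\left(1-2\sum_{k=1}^\infty\frac{\cos4k\gamma}{16k^2-1}\right).
\end{equation}
The result is
\begin{equation}
\label{twogates}
{\cal B}=\frac8\pi\,e^{-v/(2\sinh^22r)}
\left(1-2\sum_{k=1}^\infty\frac{e^{-8k^2v}}{16k^2-1}\right),
\end{equation}
where Bob can set $v$ to any positive value through $\theta$.

From $|\cos\gamma|+|\sin\gamma|\ge1+|\gamma|-\gamma^2$ we obtain
${\cal B}\ge2e^{-v/2s^2}(1+\sqrt{2v/\pi}-v)$, which exceeds $2$ for small $v$.
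{\it One weak Kerr gate per party thus violates the CHSH inequality for every
$r>0$.} At $r=0.5$, that is $4.3$~dB, the choice $v=0.15$ gives
${\cal B}\simeq2.31$. This is already above the large-squeezing value of
Ref.~\cite{PJR}. At $r=1$, where that scheme only begins to show a violation,
$v=0.4$ gives ${\cal B}\simeq2.49$. Taking $r\to\infty$ and then $v\to\infty$ gives
$8/\pi$. The gain over the displaced-parity value $2.32$~\cite{jeong} comes
from Alice's use of $\hat Y$ and of the additional outcome $t$.

The remaining gap to $2\sqrt2$ has a simple origin. Bob's displacement rotates
the pseudospin by $\theta|y|$, and $|y|$ fluctuates. He can remove this
fluctuation by learning $|y|$ before he displaces, as long as he learns nothing
about the sign of $y$. One more meter does this.

Bob prepares an ancilla in a squeezed vacuum with real, even wave function
$\phi(w)$ of width $\delta$. He applies the Gaussian coupling
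$e^{-i\hat y\hat p_w}$, which shifts $\phi(w)$ to $\phi(w-y)$, and sends the ancilla
to a $Y$ meter. The joint eigenvectors of $|\hat w|$ and $\hat Y$ are
$(\ket t-i\sigma\ket{-t})/\sqrt2$. The outcome $(t,\sigma)$ therefore multiplies the
signal wave function by
\begin{equation}
{\cal M}_{t\sigma}(y)=(\phi_-+i\sigma\phi_+)/\sqrt2,\qquad
\phi_\pm=\phi(t\pm y).
\end{equation}
Bob then applies $e^{i\theta\hat y/2}$ to the signal, with
\begin{equation}
\theta=\theta_{t\sigma}=(\beta+\sigma\pi/2)/t ,
\end{equation}
and measures it with a $Z$ meter, whose sign he announces. All ancilla outcomes
are kept. His observable is
\begin{equation}
\sum_\sigma\int_0^\infty\!dt\,{\cal M}^*_{t\sigma}(\hat y)\,
e^{-i\theta_{t\sigma}\hat y}\hat Z\,{\cal M}_{t\sigma}(\hat y)
=O_\delta(\hat y)\hat Z ,
\end{equation}
where
\begin{equation}
O_\delta(y)=\sum_\sigma\int_0^\infty\!dt\,e^{-i\theta_{t\sigma}y}
\left[\phi_-\phi_++\frac{i\sigma}2(\phi_-^2-\phi_+^2)\right].
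\end{equation}
Fix $y>0$ and let $\delta\to0$. The density $\phi_-^2$ concentrates at $t=y$. The
integral of $\phi_+^2$ over $t>0$ vanishes, and so does that of $\phi_-\phi_+$, by
the Cauchy-Schwarz inequality. Hence
\begin{equation}
O_\delta(y)\to\sum_\sigma\frac{i\sigma}2e^{-i(\beta+\sigma\pi/2)}=e^{-i\beta}.
\end{equation}
Since $O_\delta(-y)=O^*_\delta(y)$ and $|O_\delta|\le1$, the observable converges
strongly to
\begin{equation}
e^{-i\beta\hat X}\hat Z=\hat Z\cos\beta-\hat Y\sin\beta .
\end{equation}

We treated both meters as ideal, which is justified by taking the limits in
order. First the gain of the final meter tends to infinity, and dominated
convergence applies to the average over $(t,\sigma)$. Next the gain of the ancilla
meter tends to infinity. Every matrix element of
$e^{-i\theta_{t\sigma}\hat y}\hat Z$ is bounded and continuous for $t>0$, so it is an
admissible function $h$ for each $\sigma$. Last, $\delta\to0$. Finite values of the
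three parameters therefore reproduce the limit to any given accuracy.

Let Bob use the angles $\pm\beta$, and let Alice measure $\hat A_0=\hat Z$ and
$\hat A_1=\hat Y$. Equation~(\ref{classical}) gives
${\cal B}=2\cos\beta+2\kappa\sin\beta$, where
$\kappa=\overline{\sgn x\,\sgn y}=(2/\pi)\arctan(\sinh2r)$. For $\tan\beta=\kappa$,
\begin{equation}
\label{threegates}
{\cal B}=2\sqrt{1+\frac4{\pi^2}\arctan^2(\sinh2r)} .
\end{equation}
This is the value computed in Ref.~\cite{gour} for abstract observables, and it
is now realized by an explicit circuit. It is about $2.60$ at $r=1$ and $2.80$ at
$r=2$. {\it Three Kerr gates of arbitrarily small angle, one at Alice's site and
two at Bob's, bring the CHSH value arbitrarily close to $2\sqrt2$ as
$r\to\infty$, for any $\eta>0$.}

Both CHSH tests extend to symmetric mixed states. Let each quadrature have
variance $c/2$, and let
$\langle\hat x_A\hat x_B\rangle=-\langle\hat p_A\hat p_B\rangle=s/2$, with all other
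first and second moments zero. The purity is $\mu=1/(c^2-s^2)\le1$. In
Eq.~(\ref{classical}) the weight $\Psi^2$ is replaced by
\begin{equation}
\bra{-x,-y}\rho\ket{x,y}=\frac{\sqrt\mu}{\pi}\,e^{-c(x^2+y^2)+2sxy},
\end{equation}
as follows by Fourier transforming the Wigner function in the momenta. After a
rescaling of $x$ and $y$, this is $\mu$ times the weight of a pure state with
$\sinh2r=s\sqrt\mu$. Equations~(\ref{twogates}) and~(\ref{threegates}) thus hold
with this substitution and an overall factor $\mu$. These two tests therefore
need a source of high purity, unlike the test of Sec.~\ref{test}.

\section{Conclusions}
\label{conclusions}

One Kerr gate of arbitrarily small angle takes an otherwise Gaussian experiment
from having a local model to having nonlocal content arbitrarily close to one.
With a single two-mode squeezed vacuum, two such gates violate the CHSH
inequality at every squeezing and reach $8/\pi$, and three reach Tsirelson's
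bound. The constructions are explicit and tolerate any nonzero detection
efficiency. They rely on the fact that, in front of a phase-covariant detector,
a Kerr gate acts on each harmonic of the measured phase as a simple rotation.

A small Kerr angle does not by itself make the experiment easy. It is paid for
with bright or strongly squeezed light inside the nonlinear medium, and we have
taken the local gates to be lossless and their angles exact. We make no claim
about the ratio of nonlinearity to loss that a real medium would need.

Several questions remain. We do not know whether one gate per party can reach
$2\sqrt2$, or whether the feedforward can be avoided with three gates. At finite
squeezing, Eq.~(\ref{threegates}) lies below the value $2\sqrt{1+\tanh^22r}$ of
Ref.~\cite{chen}, and a short circuit for the latter would be of interest. It
would also be useful to lower the $13.9$~dB requirement of the single-gate test,
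perhaps by adding Gaussian settings.

\begin{thebibliography}{99}

\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964); {\it Speakable and
Unspeakable in Quantum Mechanics} (Cambridge University Press, Cambridge,
1987), Chap.~21.

\bibitem{homodyne} J. Wenger {\it et al.}, Phys. Rev. A {\bf 67}, 012105 (2003);
H. Nha and H. J. Carmichael, Phys. Rev. Lett. {\bf 93}, 020401 (2004);
R. Garc\'ia-Patr\'on {\it et al.}, {\it ibid.} {\bf 93}, 130409 (2004).

\bibitem{yang} X. Yang, S. Zamora, R. Chaves, U. L. Andersen, J. B. Brask, and
A. de Oliveira Junior, arXiv:2601.16189.

\bibitem{erkilic} \"O. Erk{\i}l{\i}\c{c}, A. Das, S. N. Swain, S. Devitt, and
T. C. Ralph, arXiv:2609.27640.

\bibitem{chsh} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt,
Phys. Rev. Lett. {\bf 23}, 880 (1969).

\bibitem{BW} K. Banaszek and K. W\'odkiewicz, Phys. Rev. A {\bf 58}, 4345 (1998).

\bibitem{jeong} H. Jeong, W. Son, M. S. Kim, D. Ahn, and \v{C}. Brukner,
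Phys. Rev. A {\bf 67}, 012106 (2003).

\bibitem{chen} Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang,
Phys. Rev. Lett. {\bf 88}, 040406 (2002).

\bibitem{gour} G. Gour, F. C. Khanna, A. Mann, and M. Revzen,
Phys. Lett. A {\bf 324}, 415 (2004).

\bibitem{cirelson} B. S. Cirel'son, Lett. Math. Phys. {\bf 4}, 93 (1980).

\bibitem{LB} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. {\bf 82}, 1784
(1999).

\bibitem{PJR} M. Paternostro, H. Jeong, and T. C. Ralph, Phys. Rev. A {\bf 79},
012101 (2009); arXiv:0807.2556.

\bibitem{stobinska} M. Stobi\'nska, H. Jeong, and T. C. Ralph, Phys. Rev. A
{\bf 75}, 052105 (2007). The action of $\hat K(\pi/2)$ as a superposition of the
identity and the parity goes back to B. Yurke and D. Stoler, Phys. Rev. Lett.
{\bf 57}, 13 (1986).

\bibitem{EPR2} A. C. Elitzur, S. Popescu, and D. Rohrlich, Phys. Lett. A
{\bf 162}, 25 (1992).

\bibitem{PM} A. Peres, Phys. Lett. A {\bf 151}, 107 (1990); N. D. Mermin,
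Phys. Rev. Lett. {\bf 65}, 3373 (1990).

\bibitem{cabello} A. Cabello, Phys. Rev. Lett. {\bf 87}, 010403 (2001);
P. K. Aravind, Found. Phys. Lett. {\bf 15}, 397 (2002). For Bell inequalities
derived from the triangle inequality, see J. Pykacz and E. Santos,
J. Math. Phys. {\bf 32}, 1287 (1991).

\bibitem{plastino} A. R. Plastino and A. Cabello, Phys. Rev. A {\bf 82}, 022114
(2010).

\bibitem{asadian} A. Asadian, C. Budroni, F. E. S. Steinhoff, P. Rabl, and
O. G\"uhne, Phys. Rev. Lett. {\bf 114}, 250403 (2015).

\bibitem{massar} S. Massar and S. Pironio, Phys. Rev. A {\bf 64}, 062108 (2001).

\bibitem{modular} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A
{\bf 64}, 012310 (2001); S. Pirandola, S. Mancini, D. Vitali, and P. Tombesi,
Europhys. Lett. {\bf 68}, 323 (2004); D. J. Weigand and B. M. Terhal,
Phys. Rev. A {\bf 101}, 053840 (2020).

\bibitem{zak} J. Zak, Phys. Rev. Lett. {\bf 19}, 1385 (1967).

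\bibitem{LP} U. Leonhardt and H. Paul, Phys. Rev. Lett. {\bf 72}, 4086 (1994).

\bibitem{vahlbruch} H. Vahlbruch, M. Mehmet, K. Danzmann, and R. Schnabel,
Phys. Rev. Lett. {\bf 117}, 110801 (2016).

\end{thebibliography}

\end{document}
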